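\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ca}{\mathbb C\mathrm a}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf U}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\HH}{\mathsf H}
\newcommand{\g}{\mathrm g}
\newcommand{\dd}{\mathrm d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
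\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Strongly positive curvature on the Cayley plane]{Strongly positive curvature on the Cayley plane and the other classical examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deform the standard metric of the Cayley plane $\Ca P^2$ into metrics with strongly positive curvature, and lift these to the flag manifold $W^{24}$ and to its quotient $W^{24}/\Z_2$. It follows that every homogeneous space with $\sec>0$, simply-connected or not, carries a metric with strongly positive curvature, and we find the least possible cohomogeneity of such a metric. We also prove that all positively curved Eschenburg and Bazaikin spaces have strongly positive curvature.
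\end{abstract}

\maketitle

\section{Introduction}

Positivity of sectional curvature ($\sec>0$) is a nonlinear condition that is hard to verify. A linear certificate for it goes back to Thorpe~\cite{thorpe}: it is enough to find, at each point, a $4$-form $\omega$ whose sum $R+\omega$ with the curvature operator is positive-definite. Metrics with such a certificate are said to have \emph{strongly positive curvature}. The method was used by P\"uttmann~\cite{puttmann} and by Grove, Verdiani and Ziller~\cite{gvz}. Its general theory is due to Bettiol and Mendes~\cite{strongpos}, who asked whether every closed manifold with $\sec>0$ admits a metric with strongly positive curvature.

Homogeneous spaces are the first test of this question. Bettiol and Mendes proved in \cite[Thm.~B]{flags} that a simply-connected homogeneous space with $\sec>0$ has a homogeneous metric with strongly positive curvature unless it is the Cayley plane $\Ca P^2$, and left open whether $\Ca P^2$ has an inhomogeneous one. The exception spreads to the Wallach flag manifold $W^{24}=\mathsf F_4/\Spin(8)$, which is an $S^8$-bundle over $\Ca P^2$. By \cite[Thm.~A]{flags}, among the homogeneous metrics with $\sec>0$ on the flag manifolds $W^6$, $W^{12}$ and $W^{24}$, those without strongly positive curvature are exactly the metrics on $W^{24}$ that submerge onto $\Ca P^2$. These include all the metrics that descend to the quotient $W^{24}/\Z_2$ by the antipodal map of the fibers.

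Our main result removes both the exception and the assumption on the fundamental group. Manifolds are connected and of dimension at least $2$, and the \emph{cohomogeneity} of a metric is that of the action of its isometry group.

\begin{mainthm}\label{thm:A}
Every homogeneous space with $\sec>0$ admits a metric with strongly positive curvature. The least cohomogeneity of such a metric is $1$ for $\Ca P^2$, is $2$ for $W^{24}/\Z_2$, and is $0$ in all other cases.
\end{mainthm}

The two inhomogeneous cases come from one construction. It shows that the obstruction on $\Ca P^2$ is lost under arbitrarily small perturbations, and that submerging onto $\Ca P^2$ is no obstruction for inhomogeneous metrics on $W^{24}$.

\begin{mainthm}\label{thm:B}
There is an explicit smooth path $\g_\eps$ of $\Spin(9)$-invariant metrics on $\Ca P^2$, starting at the standard metric $\g_0$, such that for all sufficiently small $\eps>0$:
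\begin{itemize}
\item[(1)] $(\Ca P^2,\g_\eps)$ has strongly positive curvature;
\item[(2)] $W^{24}$ has a $\Spin(9)\times\Z_2$-invariant metric with strongly positive curvature for which $W^{24}\to(\Ca P^2,\g_\eps)$ is a Riemannian submersion with totally geodesic round fibers.
\end{itemize}
\end{mainthm}

The other classical examples with $\sec>0$ are the biquotients of Eschenburg~\cite{es1,es2}, in dimensions $6$ and $7$, and of Bazaikin~\cite{baz}, in dimension $13$. The question of whether they have strongly positive curvature was also raised in \cite{strongpos}, where the homogeneous members of these families are treated. Members that are locally close enough to a homogeneous one inherit the property by openness, an observation that we believe is also due to Bettiol and Mendes. We settle all cases.

\begin{mainthm}\label{thm:C}
An Eschenburg or Bazaikin space, with any of its usual metrics \eqref{eq:gt}, has strongly positive curvature if and only if it has $\sec>0$.
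\end{mainthm}

The exotic $T_1S^4$ of \cite{dearricott,gvz} has strongly positive curvature by \cite{gvz}. The question of Bettiol and Mendes therefore has a positive answer for all the homogeneous spaces, the Eschenburg and Bazaikin spaces, and the cohomogeneity one example in Ziller's survey~\cite[Sec.~2]{ziller}. We do not answer it in general. In particular, we do not examine the metrics with $\sec>0$ recently announced on $S^2\times S^3$ and $S^3\times S^3$ \cite{gfl1,gfl2}. For strongly positive curvature on homotopy spheres, see \cite{lly}.

Here is the idea behind Theorem~\ref{thm:B}. The curvature operator of $\g_0$ is positive-semidefinite, with a kernel of dimension $84$ on which no $4$-form is positive-definite. For $\Spin(9)$-invariant metrics, three invariant $4$-forms reduce the problem to one differential inequality in two functions of one variable. We solve it with a deformation whose effect vanishes at orders $\eps$ and $\eps^2$, and is positive at order $\eps^3$. A third-order gain also occurs, in a different setting, in the work of Brendle and Hung~\cite{bh} on $S^2\times S^2$. To lift $\g_\eps$ to $W^{24}$ we use a connection metric with small fibers, as in Chaves, Derdzi\'nski and Rigas~\cite{cdr}. An arbitrary first-order change of the connection would cost a term of order $\eps^2$, which is more than we gained. We exhibit one for which a $4$-form cancels this term.

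Section~\ref{sec:prelim} collects the general facts that we need, and Section~\ref{sec:cayley} describes the Cayley plane and its invariant metrics. Their modified curvature operators are computed in Section~\ref{sec:curv}. Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:A} are proved in Sections~\ref{sec:deform}, \ref{sec:biq} and \ref{sec:class}, respectively.

\section{Strongly positive curvature}\label{sec:prelim}

\subsection{Modified curvature operators}
On a Euclidean vector space $T$, we identify bivectors, $2$-forms and skew-symmetric endomorphisms through
\[
K(X,Y)=\langle KX,Y\rangle=\langle K,X\wedge Y\rangle,\qquad (X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X.
\]
A $4$-form $\omega$ acts on $\wedge^2T$ by $\langle\omega(X\wedge Y),Z\wedge W\rangle=\omega(X,Y,Z,W)$, and we do not distinguish symmetric operators from their quadratic forms. The sign of $R$ is such that $\sec(X\wedge Y)=\langle R(X\wedge Y),X\wedge Y\rangle$. We use three facts, see \cite{thorpe,strongpos}.
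\begin{itemize}
\item[(F1)] A quadratic form on $\wedge^2T$ is a $4$-form if and only if it vanishes on all decomposable bivectors.
\item[(F2)] If a quadratic form $q$ is positive-semidefinite and $q'$ is positive-definite on the kernel of $q$, then $q+\delta q'$ is positive-definite for small $\delta>0$.
\item[(F3)] The curvature operator of the base of a Riemannian submersion is the sum of the horizontal restriction of the curvature operator of the total space, a positive-semidefinite operator, and a $4$-form.
\end{itemize}
We also use the splitting
\begin{equation}\label{eq:cauchy}
\Sym^2(T_1\otimes T_2)=(\Sym^2T_1\otimes\Sym^2T_2)\oplus(\wedge^2T_1\otimes\wedge^2T_2).
\end{equation}
The second summand consists of the quadratic forms that vanish on all $X_1\otimes X_2$. Each of them is the restriction to $T_1\otimes T_2\subset\wedge^2(T_1\oplus T_2)$ of a $4$-form whose only other block pairs $\wedge^2T_1$ with $\wedge^2T_2$.

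\subsection{Connection metrics}
Let $E$ be a Euclidean vector bundle over a closed Riemannian manifold $N$, with a metric connection of curvature $\Omega$. Its unit sphere bundle $W$ carries \emph{connection metrics} $\g^\tau$, for which $W\to N$ is a Riemannian submersion whose fibers are totally geodesic round spheres of radius $\tau$. At a point $\rho\in W$ over $p\in N$, define a symmetric form $\mathcal F$ on $T_pN\otimes\rho^\perp$ by
\begin{gather*}
\mathcal F(X\otimes U,Y\otimes U')=\tfrac12\big(\langle\mathcal A_XU,\mathcal A_YU'\rangle+\langle\mathcal A_XU',\mathcal A_YU\rangle\big),\\
\text{where}\quad\langle\mathcal A_XU,Y\rangle=\tfrac12\langle\Omega(X,Y)\rho,U\rangle.
\end{gather*}
The next lemma adapts the criterion of \cite{cdr} to modified curvature operators. Its first hypothesis is a form of the \emph{strong fatness} of \cite{strongpos}; see \cite{gvz,cdz} for related uses of $4$-forms on bundles.

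\begin{lemma}\label{lem:connection}
Suppose that $\mathcal F\geq\frac12\Id$ everywhere. Suppose also that, at each $p\in N$, there are a $4$-form $\omega$ and an $\so(E_p)$-valued $3$-form $\Theta$ such that
\begin{equation}\label{eq:cdr}
\sum_i\big\|(\nabla_{Z_i}\Omega-\iota_{Z_i}\Theta)(\alpha)\big\|^2<\langle(R+\omega)\alpha,\alpha\rangle\quad\text{for all }0\neq\alpha\in\wedge^2T_pN,
\end{equation}
where $\{Z_i\}$ is an orthonormal basis and $\|\cdot\|$ is the operator norm. Then $\g^\tau$ has strongly positive curvature for all sufficiently small $\tau>0$.
\end{lemma}

\begin{proof}
Identify the horizontal and vertical spaces of $\g^\tau$ isometrically with $T_1=T_pN$ and $T_2=\rho^\perp$. Write a bivector as $\alpha+\nu+\beta\in\wedge^2T_1\oplus(T_1\otimes T_2)\oplus\wedge^2T_2$. By O'Neill's formulas for totally geodesic fibers \cite[Thm.~9.28]{besse}, the quadratic form of the curvature operator of $\g^\tau$ is
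\[
\langle R\alpha,\alpha\rangle+O(\tau^2)|\alpha|^2\pm\tau\,\mathcal T(\alpha,\nu)+\tau^2\mathcal F(\nu,\nu)+\mathcal G_\tau(\nu,\nu)+O(1)|\alpha||\beta|+\tau^{-2}|\beta|^2.
\]
Here $\mathcal T(\alpha,Z\otimes U)=\langle(\nabla_Z\Omega)(\alpha)\rho,U\rangle$, and the sign plays no role. The block on $T_1\otimes T_2$ has been split according to \eqref{eq:cauchy}. Its first part is determined by the mixed sectional curvatures $\tau^2|\mathcal A_XU|^2$, and its second part $\mathcal G_\tau$ is bounded as $\tau\to0$.

We add three $4$-forms. The first is $\omega$. The second cancels $\mathcal G_\tau$, at the cost of another term $O(1)|\alpha||\beta|$. The third lies in $\wedge^3T_1\otimes T_2$, and replaces $\nabla_Z\Omega$ by $\nabla_Z\Omega-\iota_Z\Theta$ in $\mathcal T$. Now substitute $\nu/\tau$ for $\nu$ and $\tau\beta$ for $\beta$, and let $\tau\to0$. If $\ell(\alpha)^2$ denotes the left side of \eqref{eq:cdr}, the limit is at least
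\[
\langle(R+\omega)\alpha,\alpha\rangle-\ell(\alpha)|\nu|+\tfrac12|\nu|^2+|\beta|^2,
\]
so it is positive-definite. The forms $\omega$ and $\Theta$ extend to a neighborhood of $p$ on which \eqref{eq:cdr} holds and the convergence is uniform. Compactness finishes the proof.
\end{proof}

\section{The Cayley plane}\label{sec:cayley}

In this section, we describe $\Ca P^2=\mathsf F_4/\Spin(9)$ and $W^{24}$ in terms of Clifford multiplication; see \cite{bg,friedrich} for background. The standard metric $\g_0=\langle\cdot,\cdot\rangle$ is normalized by $1\leq\sec\leq4$.

\subsection{Clifford structure}
The isotropy representation is the spin representation of $\Spin(9)$. Hence there is a parallel Euclidean bundle $E$ of rank $9$, consisting of symmetric endomorphisms of the tangent bundle $T$, whose orthonormal frames $\Gamma_0,\dots,\Gamma_8$ satisfy
\[
\Gamma_a\Gamma_b+\Gamma_b\Gamma_a=2\delta_{ab}\Id.
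\]
The unit sphere bundle of $E$ is $\mathsf F_4/\Spin(8)=W^{24}$.

The $36$ products $\Gamma_a\Gamma_b$ and the $84$ products $\Gamma_a\Gamma_b\Gamma_c$ with increasing indices have squared norm $8$, and form an orthogonal basis of $\wedge^2T$. The former span the holonomy algebra $\fs\cong\mathfrak{spin}(9)$, and the curvature operator $R_0$ of $\g_0$ is $8$ times the orthogonal projection onto $\fs$. The map $K\mapsto\sum_a\Gamma_aK\Gamma_a$ equals $5$ on $\fs$ and $-3$ on $\fs^\perp$. Therefore,
\begin{equation}\label{eq:R0}
\langle R_0\chi,\chi\rangle=\sum_{a<b}\langle\Gamma_a\Gamma_b,\chi\rangle^2,\qquad R_0(X\wedge Y)=3X\wedge Y+\sum_a\Gamma_aX\wedge\Gamma_aY.
\end{equation}

\subsection{Cohomogeneity one metrics}
Let $r\in[0,\frac\pi2]$ be the distance to the fixed point of $\Spin(9)$. The principal orbits are the level sets of $r$ in the \emph{regular part} $0<r<\frac\pi2$, and are spheres $S^{15}=\Spin(9)/\Spin(7)$.

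\begin{convention}
We write $u=\cos^2r$, $v=1-u$ and $\xi=\nabla u$. These are smooth on all of $\Ca P^2$, and $|\xi|^2=4uv$. A prime denotes $\dd/\dd u$.
\end{convention}

At a regular point, there is a unique unit $\Gamma_*\in E$ that fixes $\partial_r$. Its $(+1)$-eigenspace is the Cayley line $L=\R\partial_r\oplus V$, and we denote its $(-1)$-eigenspace by $H$. The spaces $V$ and $H$ are the irreducible $\Spin(7)$-modules of dimensions $7$ and $8$, and the shape operator of the orbit is $2\cot2r$ on $V$ and $\cot r$ on $H$. For each unit $X\in L$, the map $y\mapsto yX$ is an isometry from $\Gamma_*^\perp\subset E$ onto $H$.

\begin{lemma}\label{lem:structure}
The section $S=v\,\Gamma_*$ of $E$ extends smoothly to $\Ca P^2$, and
\[
S\xi=v\xi,\qquad\nabla_X\xi=(1-3u)X+SX,\qquad\nabla_XS=-\sum_a\langle\Gamma_a\xi,X\rangle\Gamma_a.
\]
\end{lemma}

\begin{proof}
The Hessian of $u$ is $2-4u$ on $L$ and $-2u$ on $H$. This gives the second identity and the smoothness of $S$. The first identity is clear, and its derivative is
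\[
(\nabla_XS)\xi=-\langle\xi,X\rangle\xi+(v-S)\nabla_X\xi.
\]
At a regular point, the right side is $-4uv$ times the projection of $X$ onto $\R\xi\oplus H$, which is $-\sum_a\langle\Gamma_a\xi,X\rangle\Gamma_a\xi$. As $y\mapsto y\xi$ is injective on $E$, the third identity holds on the regular part, and hence everywhere.
\end{proof}

Let $\mu$ and $P$ be polynomials in $u$, with $\mu>0$ on $[0,1]$ and $\mu(0)=\mu(1)=P(1)=1$. Define
\begin{equation}\label{eq:metric}
\g=e^{2\varphi(u)}\Big(\g_0+\frac{\mu^{-2}-1}{4uv}\,\dd u^2\Big),\qquad\varphi'=\frac{\mu-P}{2v\mu},\quad\varphi(0)=0.
\end{equation}
Both fractions are smooth on $[0,1]$, and the tensor in parentheses is obtained from $\g_0$ by replacing $\dd r^2$ with $\mu^{-2}\dd r^2$. Thus $\g$ is a smooth $\Spin(9)$-invariant metric on $\Ca P^2$. The choice $\mu=P=1$ gives $\g_0$.

\section{Modified curvature operators}\label{sec:curv}

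We now reduce strongly positive curvature of \eqref{eq:metric} to a scalar inequality. Throughout this section, we work at a regular point.

\subsection{Coordinates and $4$-forms}
Take $\Gamma_0=\Gamma_*$, and an orthonormal basis $e_0=\partial_r,e_1,\dots,e_7$ of $L$. The products $\Gamma_a\Gamma_b$, $1\leq a<b\leq8$, preserve $L$ and $H$, where they give the two half-spin representations of $\so(8)$. Their restrictions are orthogonal bases of $\wedge^2L$ and $\wedge^2H$ made of vectors of norm $2$. Let $\sigma\colon\wedge^2L\to\wedge^2H$ be the isometry that matches these bases. Each bivector is uniquely of the form
\[
\chi=\sum_{0\leq i<j\leq7}\big(\alpha_{ij}\,e_i\wedge e_j+\beta_{ij}\,\sigma(e_i\wedge e_j)\big)+\sum_{i=0}^7e_i\wedge y_ie_i,\qquad y_i\in\Gamma_*^\perp.
\]
These coordinates are orthonormal, and \eqref{eq:R0} becomes
\begin{equation}\label{eq:R0coord}
\langle R_0\chi,\chi\rangle=4\sum_{0\leq i<j\leq7}(\alpha_{ij}+\beta_{ij})^2+|y_0+\dots+y_7|^2.
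\end{equation}

\begin{lemma}\label{lem:forms}
The following quadratic forms are $4$-forms:
\[
\omega_{ij}=2\alpha_{ij}\beta_{ij}-\langle y_i,y_j\rangle\quad(0\leq i<j\leq7),\qquad\psi=3\sum_{i=1}^7\beta_{0i}^2-\sum_{1\leq i<j\leq7}\beta_{ij}^2.
\]
\end{lemma}

\begin{proof}
For $i<j$ and $X,\tilde X\in H$, let $b_{ij}(X,\tilde X)=\langle R_0(e_i\wedge X),e_j\wedge\tilde X\rangle$. If $X=ye_i$, then $b_{ij}(X,\tilde X)=\langle ye_j,\tilde X\rangle$ by \eqref{eq:R0coord}. In particular, $b_{ij}$ is skew-symmetric.

Consider a decomposable $\chi=(\sum x_ie_i+X)\wedge(\sum\tilde x_ie_i+\tilde X)$. Then $y_ie_i=x_i\tilde X-\tilde x_iX$, so $\langle y_i,y_j\rangle=b_{ij}(y_ie_i,y_je_j)=\alpha_{ij}\,b_{ij}(X,\tilde X)$. The Bianchi identity gives
\[
4\beta_{ij}=\langle R_0(e_i\wedge e_j),X\wedge\tilde X\rangle=2\,b_{ij}(X,\tilde X),
\]
and so $\omega_{ij}$ vanishes on $\chi$. Writing $X=ye_0$, we also get
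\[
4\sum_{i=1}^7\beta_{0i}^2=\sum_{i=1}^7\langle ye_i,\tilde X\rangle^2=|X\wedge\tilde X|^2=\sum_{0\leq i<j\leq7}\beta_{ij}^2,
\]
so $\psi$ vanishes on $\chi$ as well. Now apply (F1).
\end{proof}

\subsection{The curvature operator}
Set $k=uP-v\mu$, and
\begin{equation}\label{eq:ABCDF}
\begin{gathered}
A=2\mu k',\qquad B=\mu(P+2uP'),\\
C=\frac{1-k^2}{uv},\qquad D=\frac{u-Pk}{v},\qquad F=4+\frac{u(1-P^2)}{v}.
\end{gathered}
\end{equation}
These are polynomials in $u$, because $k(0)=-1$ and $k(1)=P(1)=1$. For $\g_0$, we have $A=C=F=4$ and $B=D=1$. We identify $(T,\g_0)$ with $(T,\g)$ by the isometry that multiplies $\partial_r$ by $e^{-\varphi}\mu$ and $V\oplus H$ by $e^{-\varphi}$. In the rest of this section, the indices $i$ and $j$ run from $1$ to $7$.

\begin{proposition}\label{prop:curv}
The curvature operator $R$ of the metric \eqref{eq:metric} is given by
\begin{equation}\label{eq:R}
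\begin{aligned}
e^{2\varphi}\langle R\chi,\chi\rangle={}&\sum_i\big(A\alpha_{0i}^2+8\mu\,\alpha_{0i}\beta_{0i}+F\beta_{0i}^2\big)+\sum_{i<j}\big(C\alpha_{ij}^2+8\alpha_{ij}\beta_{ij}+F\beta_{ij}^2\big)\\
&+B|y_0|^2+2\mu\sum_i\langle y_0,y_i\rangle+D\sum_i|y_i|^2+2\sum_{i<j}\langle y_i,y_j\rangle.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We compare the fundamental equations of an orbit in $\g$ and in $\g_0$. The two induced metrics differ by the constant factor $e^{2\varphi}$. A principal curvature $\kappa_0$ for $\g_0$ becomes $e^{-\varphi}\kappa$ for $\g$, where $\kappa=\mu(\kappa_0+\partial_r\varphi)$. As $\partial_ru=-2\sqrt{uv}$, we have
\[
(\kappa_0,\kappa)=\frac{(2u-1,\,k)}{\sqrt{uv}}\ \text{ on }V,\qquad(\kappa_0,\kappa)=\sqrt{\frac uv}\,(1,P)\ \text{ on }H.
\]
By the Gauss equation, the restriction of $e^{2\varphi}R-R_0$ to $\wedge^2(V\oplus H)$ is diagonal. Its values on $\wedge^2V$, $V\otimes H$ and $\wedge^2H$ are, respectively,
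\[
\frac{(2u-1)^2-k^2}{uv}=C-4,\qquad\frac{2u-1-Pk}{v}=D-1,\qquad\frac{u(1-P^2)}{v}=F-4.
\]
Since $\mu$, $\varphi$ and $\partial_r\varphi$ are constant on the orbit, the Codazzi equation shows that the block of $e^{2\varphi}R$ pairing $\wedge^2(V\oplus H)$ with $e_0\wedge(V\oplus H)$ is $\mu$ times that of $R_0$. By the Riccati equation, the block on $e_0\wedge(V\oplus H)$ is diagonal with entries $-\mu(\partial_r\kappa+\kappa\kappa_0)$. These equal $A$ on $V$ and $B$ on $H$. Together with \eqref{eq:R0coord}, this gives \eqref{eq:R}.
\end{proof}

The next statement is purely algebraic.

\begin{proposition}\label{prop:criterion}
Let $A,B,C,D,F,\mu$ be any positive numbers such that
\begin{equation}\label{eq:Phi}
\Phi:=F-\frac{\big(3\mu-\sqrt{BD}\big)^2}{A}-\frac{3(3-D)^2}{C}\geq0.
\end{equation}
Then the right side of \eqref{eq:R} becomes positive-semidefinite upon adding the $4$-form
\begin{equation}\label{eq:omega}
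2\big(\mu-\sqrt{BD}\big)\sum_i\omega_{0i}+2(1-D)\sum_{i<j}\omega_{ij}+\Big(F-\frac{4(3-D)^2}{C}\Big)\psi.
\end{equation}
\end{proposition}

\begin{proof}
The sum of the two quadratic forms equals
\begin{multline*}
A\sum_i\Big(\alpha_{0i}+\frac{2(3\mu-\sqrt{BD})}{A}\beta_{0i}\Big)^2+C\sum_{i<j}\Big(\alpha_{ij}+\frac{2(3-D)}{C}\beta_{ij}\Big)^2\\
+\Big|\sqrt B\,y_0+\sqrt D\sum_iy_i\Big|^2+4\Phi\sum_i\beta_{0i}^2,
\end{multline*}
and each term is nonnegative.
\end{proof}

\section{Deformations}\label{sec:deform}

In this section, we prove the two parts of Theorem~\ref{thm:B}, as Propositions~\ref{prop:base} and \ref{prop:flag}.

\subsection{Cayley plane}
With the abbreviations
\[
t=\eps v,\qquad\lambda=\tfrac12-2u,\qquad\zeta=\tfrac1{30}(1-2u),
\]
let $\g_\eps$ be the metric \eqref{eq:metric} determined by
\begin{equation}\label{eq:path}
\mu=1-3ut-u\lambda t^2,\qquad P=1-vt+\eps^3v\zeta.
\end{equation}
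This is a smooth path of metrics for small $|\eps|$, and
\begin{equation}\label{eq:firstorder}
\g_\eps=\g_0+\eps\big((u-2u^2)\,\g_0+\tfrac32\,\dd u^2\big)+O(\eps^2).
\end{equation}

\begin{lemma}\label{lem:cubic}
For the metrics $\g_\eps$, we have $\Phi=\eps^3\Phi_3+O(\eps^4)$ uniformly in $u\in[0,1]$, where
\[
\Phi_3=uv^3\big(17u^2-10u+\tfrac{11}4\big)+\tfrac1{20}\big(26u^2-22u+4\big).
\]
Moreover, $\Phi_3>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
The functions \eqref{eq:ABCDF} are polynomials in $(u,\eps)$, and are positive constants at $\eps=0$. So $\Phi$ is smooth near $[0,1]\times\{0\}$, and all remainders are uniform. We write $\doteq$ for equality up to $O(\eps^4)$.

First, omit the term with $\zeta$ from \eqref{eq:path}. Then $k=2u-1+uv(2t+\lambda t^2)$, and
\begin{align*}
A/4\mu&=1+(1-3u)t+\big(\tfrac14-3u+5u^2\big)t^2,\\
B/\mu&=1-(1-5u)t,\\
C/4&\doteq1+(1-2u)t+\big(\tfrac14-\tfrac52u+3u^2\big)t^2-uv\lambda t^3,\\
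D&=1-t+\tfrac32ut^2+uv\lambda t^3,\\
F&=4+2ut-uvt^2.
\end{align*}
From these, we obtain in turn
\begin{align*}
BD/\mu&\doteq1-(2-5u)t+\big(1-\tfrac72u\big)t^2-(u-5u^2-2u^3)t^3,\\
\sqrt{BD/\mu}&\doteq1-\big(1-\tfrac52u\big)t+\big(\tfrac34u-\tfrac{25}8u^2\big)t^2+\big(\tfrac14u-\tfrac52u^2+\tfrac{141}{16}u^3\big)t^3,\\
\sqrt\mu&\doteq1-\tfrac32ut-\big(\tfrac14u+\tfrac18u^2\big)t^2-\big(\tfrac38u^2+\tfrac3{16}u^3\big)t^3,
\end{align*}
and hence
\begin{align*}
\tfrac14\big(3\sqrt\mu-\sqrt{BD/\mu}\big)^2&\doteq1+(1-7u)t+\big(\tfrac14-5u+15u^2\big)t^2-(u-8u^2+19u^3)t^3,\\
\tfrac14(3-D)^2&\doteq1+t+\big(\tfrac14-\tfrac32u\big)t^2-\big(\tfrac34u+uv\lambda\big)t^3.
\end{align*}
Dividing the last two lines by $A/4\mu$ and $C/4$, respectively, gives
\begin{align*}
\big(3\mu-\sqrt{BD}\big)^2/A&\doteq1-4ut+2uvt^2-(2u-4u^2+5u^3)t^3,\\
(3-D)^2/C&\doteq1+2ut-uvt^2-u\lambda^2t^3.
\end{align*}
The terms of order at most $2$ cancel in \eqref{eq:Phi}, leaving $u(17u^2-10u+\frac{11}4)t^3$.

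Now restore the term with $\zeta$. It adds $\eps^3uv\zeta$ to $k$. Up to $O(\eps^4)$, it therefore changes $(A,B,C,D,F)$ by $\eps^3$ times
\[
\big(2(uv\zeta)',\;\ v\zeta+2u(v\zeta)',\;\ 2(1-2u)\zeta,\;\ (1-3u)\zeta,\;\ -2u\zeta\big).
\]
The partial derivatives of $\Phi$ in these five variables at $\eps=0$ are $\big(\frac14,\frac12,\frac34,\frac72,1\big)$. So $\Phi$ changes by $\eps^3$ times
\begin{equation}\label{eq:zeta}
\tfrac32\big(uv\zeta'+4(1-3u)\zeta\big)=\tfrac1{20}(26u^2-22u+4),
\end{equation}
which proves the formula for $\Phi_3$.

For all $u$, we have $17u^2-10u+\frac{11}4\geq\frac{87}{68}>1$. The polynomial \eqref{eq:zeta} is positive outside $(\frac14,\frac35)$, and its minimum is $-\frac{17}{520}>-\frac1{30}$. On $[\frac14,\frac35]$, we have $uv^3\geq\frac{24}{625}>\frac1{30}$. Thus $\Phi_3>0$ on $[0,1]$.
\end{proof}

\begin{remark}
The left side of \eqref{eq:zeta} is $\frac32(u^4v^8\zeta)'/(u^3v^7)$, and $u^3v^7\dd u$ is a multiple of the volume measure of $\g_0$ on the orbit space. So this term has mean zero for any $\zeta$. Its only purpose is to move part of the cubic gain to the two singular orbits, where that gain vanishes.
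\end{remark}

\begin{proposition}\label{prop:base}
There is $c>0$ with the following property. For all sufficiently small $\eps>0$, at each point of $\Ca P^2$ there is a $4$-form $\omega$ such that the curvature operator $R_\eps$ of $\g_\eps$ satisfies
\[
R_\eps+\omega\geq c\,\eps^3\Id,\qquad|\omega|\leq\eps/c.
\]
In particular, $\g_\eps$ has strongly positive curvature.
\end{proposition}

\begin{proof}
At a regular point, $e^{2\varphi}R_\eps-\delta\Id$ is given by the right side of \eqref{eq:R}, with each of $A,B,C,D,F$ decreased by $\delta$. This changes $\Phi$ by $O(\delta)$. By Lemma~\ref{lem:cubic}, there is $c_1>0$ such that \eqref{eq:Phi} still holds for $\delta=c_1\eps^3$, for all $u\in[0,1]$ and all small $\eps>0$. Hence Proposition~\ref{prop:criterion} applies. The coefficients in \eqref{eq:omega} vanish at $\eps=0$, so they are uniformly $O(\eps)$. This proves the claim on the regular part, with a uniform constant $c$. A singular point is a limit of regular points. The corresponding $4$-forms are bounded, and any subsequential limit of them satisfies both inequalities.
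\end{proof}

\subsection{Octonionic flag manifold}
In order to apply Lemma~\ref{lem:connection} to $E\to(\Ca P^2,\g_\eps)$, we must deform the connection of $E$ along with the metric of the base. The bundle $E$, its inner product and $\fs$ are always those defined by $\g_0$.

For an $\so(E)$-valued tensor $\Psi$ and an orthonormal pair $\Gamma_1,\Gamma_2\in E$, write
\[
J=\Gamma_1\Gamma_2,\qquad\Psi^J=\langle\Psi\,\Gamma_1,\Gamma_2\rangle.
\]
We complete the pair to an orthonormal frame, and set $s_a=\langle S,\Gamma_a\rangle$. The connection $\nabla$ induced on $E$ by $\g_0$ has parallel curvature $\Omega_0(X,Y)\Gamma=-[R_0(X\wedge Y),\Gamma]$. By \eqref{eq:R0}, this means that $\Omega_0^J=2J$. Identifying vectors and $1$-forms by $\g_0$, define a smooth $\Spin(9)$-invariant $\so(E)$-valued $1$-form $\theta$ by
\begin{equation}\label{eq:theta}
\theta^J=\tfrac14J\xi-S_J\xi,\qquad\text{where }S_J=\tfrac12[J,S]=s_2\Gamma_1-s_1\Gamma_2.
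\end{equation}
Let $\Omega_\eps$ be the curvature of $\nabla+\eps\theta$. Denote by $\nabla^\eps\Omega_\eps$ its covariant derivative with respect to this connection and the Levi-Civita connection of $\g_\eps$.

We regard elements of $T\otimes\wedge^2T$ as $2$-forms that depend linearly on a vector $Z$, and write $\equiv$ for congruence modulo the subbundle
\[
\mathcal Z=\wedge^3T+(T\otimes\fs).
\]
The first summand can be absorbed by $\Theta$ in \eqref{eq:cdr}, and the second vanishes on $\ker R_0$.

\begin{lemma}\label{lem:congruences}
For $Y\in T$, $K\in\fs$ and $\Gamma\in E$, we have:
\begin{itemize}
\item[(a)] $KZ\wedge Y\equiv0$;
\item[(b)] $\Gamma Z\wedge Y\equiv-\frac13Z\wedge\Gamma Y$;
\item[(c)] $\sum_{a\neq1,2}\langle\Gamma_aY,Z\rangle\,\Gamma_aJ\equiv\frac23Z\wedge JY$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $2$-form $K$, contracting the $3$-form $Y\wedge K$ with $Z$ gives
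\begin{equation}\label{eq:swap}
\langle Y,Z\rangle K\equiv Y\wedge KZ.
\end{equation}
This implies (a). For (b), we may take $\Gamma=\Gamma_1$. As $R_0$ takes values in $\fs$, it follows from \eqref{eq:R0} and (a) that $0\equiv R_0(\Gamma_1Z\wedge Y)\equiv3\Gamma_1Z\wedge Y+Z\wedge\Gamma_1Y$. By \eqref{eq:swap} and \eqref{eq:R0}, the left side of (c) is congruent to
\[
\sum_{a\neq1,2}\Gamma_aY\wedge\Gamma_aJZ=R_0(Y\wedge JZ)-3Y\wedge JZ-\Gamma_1Y\wedge\Gamma_2Z+\Gamma_2Y\wedge\Gamma_1Z.
\]
The first two terms are congruent to $0$. By (b), each of the last two contributes $\frac13Z\wedge JY$.
\end{proof}

\begin{lemma}\label{lem:cancel}
The derivative of $\nabla^\eps\Omega_\eps$ at $\eps=0$ is a section of $\mathcal Z\otimes\so(E)$.
\end{lemma}

\begin{proof}
This derivative is the sum of three terms: $[\theta(Z),\Omega_0]$, $\nabla_Z(\dd^\nabla\theta)$, and the effect on $\Omega_0$ of varying the Levi-Civita connection. The components of the first term lie in $T\otimes\fs$. We compute the other two at a point where the frame $\Gamma_a$ is parallel.

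By Lemma~\ref{lem:structure}, we have $\nabla s_a=-\Gamma_a\xi$ there, and \eqref{eq:theta} yields the tensorial identity
\[
(\dd^\nabla\theta)^J=\tfrac12(1-3u)J-[S_J,S]+\tfrac12\sum_{a\neq1,2}s_a\Gamma_aJ-2\,\Gamma_1\xi\wedge\Gamma_2\xi.
\]
The first two summands take values in the parallel bundle $\fs$. Hence,
\[
(\nabla_Z\dd^\nabla\theta)^J\equiv-\tfrac12\sum_{a\neq1,2}\langle\Gamma_a\xi,Z\rangle\Gamma_aJ-2\,\Gamma_1\nabla_Z\xi\wedge\Gamma_2\xi+2\,\Gamma_2\nabla_Z\xi\wedge\Gamma_1\xi.
\]
Substitute $\nabla_Z\xi=(1-3u)Z+SZ$, and note that $\Gamma_aS-s_a\Id\in\fs$. Lemma~\ref{lem:congruences} then gives
\begin{equation}\label{eq:part1}
\begin{aligned}
(\nabla_Z\dd^\nabla\theta)^J&\equiv Z\wedge\big(-\tfrac13J\xi+\tfrac43(1-3u)J\xi+2S_J\xi\big)\\
&=Z\wedge\big((1-4u)J\xi+JS\xi-SJ\xi\big).
\end{aligned}
\end{equation}

By \eqref{eq:firstorder}, the variation of the Levi-Civita connection is
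\[
\dot\nabla_ZX=\lambda\big(\langle\xi,Z\rangle X+\langle\xi,X\rangle Z-\langle Z,X\rangle\xi\big)+\tfrac32\langle\nabla_Z\xi,X\rangle\xi.
\]
The third term is the $2$-form $-\Omega_0^J(\dot\nabla_Z\,\cdot\,,\cdot)-\Omega_0^J(\cdot,\dot\nabla_Z\,\cdot\,)$, that is,
\begin{multline}\label{eq:part2}
-4\lambda\langle\xi,Z\rangle J-2\lambda\,\xi\wedge JZ+2\lambda\,Z\wedge J\xi-3\,\nabla_Z\xi\wedge J\xi\\
\equiv Z\wedge\big((1-4u)J\xi-3(1-3u)J\xi+SJ\xi\big).
\end{multline}
The sum of \eqref{eq:part1} and \eqref{eq:part2} is $Z\wedge J\big((u-1)\xi+S\xi\big)$, which vanishes since $S\xi=v\xi$.
\end{proof}

\begin{proposition}\label{prop:flag}
For each sufficiently small $\eps>0$, the connection metric on $W^{24}$ determined by $\g_\eps$ and $\nabla+\eps\theta$ has strongly positive curvature if the radius $\tau$ of its fibers is sufficiently small.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:connection}. For $\eps=0$, we have $\mathcal A_XU=\rho\,UX$, so $\mathcal F=\Id$ by the Clifford relations. Thus $\mathcal F\geq\frac12\Id$ for small $\eps$.

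In what follows, $\lesssim$ denotes an inequality up to a constant factor independent of $\eps$ and of the point. The norms defined by $\g_\eps$ and $\g_0$ are uniformly equivalent, and we use the latter. We have $\nabla\Omega_0=0$, and $R_0$ is a multiple of the projection onto $\fs$. So Lemma~\ref{lem:cancel} provides, at each point, a form $\Theta$ for which the left side of \eqref{eq:cdr} satisfies
\[
\ell(\alpha)^2\lesssim\eps^2|R_0\alpha|^2+\eps^4|\alpha|^2.
\]
Let $\widehat R$ be the $\g_0$-symmetric operator that represents the quadratic form of $R_\eps+\omega$ from Proposition~\ref{prop:base}. It is positive and uniformly bounded, so $|\widehat R\alpha|^2\lesssim\langle\widehat R\alpha,\alpha\rangle$. Furthermore, $\widehat R=R_0+O(\eps)$ and $\eps^3|\alpha|^2\lesssim\langle\widehat R\alpha,\alpha\rangle$. Therefore,
\[
\ell(\alpha)^2\lesssim\eps^2|\widehat R\alpha|^2+\eps^4|\alpha|^2\lesssim\eps\,\langle\widehat R\alpha,\alpha\rangle,
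\]
which implies \eqref{eq:cdr} for small $\eps>0$.
\end{proof}

These metrics are $\Spin(9)$-invariant because $\g_\eps$ and $\theta$ are, and the map $\rho\mapsto-\rho$ is an isometry of any connection metric. This completes the proof of Theorem~\ref{thm:B}.

\section{Eschenburg and Bazaikin spaces}\label{sec:biq}

In this section, which is independent of Sections~\ref{sec:cayley}--\ref{sec:deform}, we prove Theorem~\ref{thm:C}. As in the treatment of homogeneous bundles in \cite{strongpos}, we apply (F2) repeatedly. The additional ingredient is a Lorentzian form that yields the required $4$-form at every point of every one of these biquotients.

Let $n\in\{2,4\}$, $\G=\SU(n+1)$ and $\K=\mathsf S(\U(n)\U(1))$. Let $\mathfrak g=\fk\oplus\fm$ be the orthogonal splitting for a bi-invariant metric $Q$. The left-invariant metrics
\begin{equation}\label{eq:gt}
\tfrac{s}{1+s}\,Q|_\fk+Q|_\fm,\qquad s>0,
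\end{equation}
are induced from $(\G\times\K,\,Q+sQ|_\fk)$ by the submersion $(x,b)\mapsto xb^{-1}$. Let $\mathsf L$ be a compact group of isometries of the form $x\mapsto axb^{-1}$, with $a\in\G$ and $b\in\K$, that acts freely on $\G$. Assume that either
\begin{itemize}
\item[(E)] $n=2$ and $\dim\mathsf L\leq2$; or
\item[(B)] $n=4$, $\dim\mathsf L=11$, and $\mathsf L$ contains the right translations by $\Sp(2)\subset\SU(4)$.
\end{itemize}
Up to permuting coordinates and inverting $\G$, the Eschenburg spaces of dimensions $6$ and $7$ with their usual metrics are quotients $\G/\!/\mathsf L$ of type (E), and the Bazaikin spaces are of type (B); see \cite[Sec.~2]{ziller}.

Let $\fp_0$ be $\mathfrak{su}(2)$ if $n=2$, and the orthogonal complement of $\mathfrak{sp}(2)$ in $\mathfrak{su}(4)$ if $n=4$. In both cases, the bracket $\wedge^2\fp_0\to\fk$ is injective; for $n=4$, recall that $(\mathfrak{su}(4),\mathfrak{sp}(2))\cong(\so(6),\so(5))$. For a suitable Euclidean norm, each $Y_0\in\fp_0$ acts on $\fm\cong\C^n$ with eigenvalues $\pm\sqrt{-1}\,|Y_0|$ of equal multiplicity. Let $z$ be the central element of $\fk$ that acts on $\fm$ as $\sqrt{-1}$, and let $\fp=\R z\oplus\fp_0$. For $Y=hz+Y_0\in\fp$, set $\overline Y=hz-Y_0$ and $q(Y)=h^2-|Y_0|^2$. Then $\ad_{\overline Y}\ad_Y=-q(Y)\Id$ on $\fm$, so
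\begin{equation}\label{eq:lorentz}
Q\big([Y,X],[\overline Y,X]\big)=q(Y)\,Q(X,X),\qquad Y\in\fp,\ X\in\fm.
\end{equation}

\begin{proposition}\label{prop:biq}
In cases {\rm(E)} and {\rm(B)}, if the metric induced by \eqref{eq:gt} on $\G/\!/\mathsf L$ has $\sec>0$ at a point, then it has strongly positive curvature at that point.
\end{proposition}

\begin{proof}
Let $x\in\G$ lie over the given point. Translate the tangent space of its $\mathsf L$-orbit to $\mathfrak g$ from the left, and let $\fq$ be the $Q$-orthogonal complement. Then $\fq$ is a subspace of $\fp\oplus\fm$ of codimension at most $2$. The horizontal space of $\G\times\K\to\G/\!/\mathsf L$ at $(x,e)$ is $\{(X,-X_\fk/s):X\in\fq\}$, and we identify it with $\fq$. By Tapp~\cite[Thm.~1.1]{tapp}, a Riemannian submersion from a compact Lie group with a bi-invariant metric maps horizontal planes of zero curvature to planes of zero curvature. So the hypothesis implies:
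\begin{equation}\label{eq:noflats}
\text{if }X,Y\in\fq\text{ and }[X,Y]=[X_\fk,Y_\fk]=0,\text{ then }X\wedge Y=0.
\end{equation}

We claim that $q$ is definite on $\fq_0=\fq\cap\fp$. Otherwise, there is a nonzero $Y=hz+Y_0\in\fq_0$ with $q(Y)=0$. The subspace $\R z\oplus\R Y_0\oplus\ker(\ad_Y|_\fm)$ of $\fp\oplus\fm$ has dimension $n+2\geq4$, so it contains some $X\in\fq$ that is independent of $Y$. This contradicts \eqref{eq:noflats}.

Write $\alpha\in\wedge^2\fq$ as $\alpha_{\fp\fp}+\alpha_{\fp\fm}+\alpha_{\fm\fm}$, and let $[\alpha]$ be its image under the Lie bracket. By (F3), there is a $4$-form $\omega_0$ such that $R+\omega_0$ is bounded below by a positive multiple of $|[\alpha]|^2+|[\alpha_{\fp\fp}]|^2$. Since $(\G,\K)$ is a symmetric pair, the kernel of $R+\omega_0$ is contained in
\[
\mathcal N_0=\{\alpha\in\wedge^2\fq:[\alpha_{\fp\fp}]=[\alpha_{\fp\fm}]=[\alpha_{\fm\fm}]=0\}.
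\]
The space $\G/\K=\C P^n$ has strongly positive curvature by (F3), so some $4$-form on $\fm$ is positive-definite on the kernel of the bracket $\wedge^2\fm\to\fk$. Its pullback to $\fq$ is positive-semidefinite on $\mathcal N_0$, with kernel $\mathcal N_1=\{\alpha\in\mathcal N_0:\alpha_{\fm\fm}=0\}$. By two applications of (F2), it suffices to find a $4$-form that is definite on $\mathcal N_1$.

By \eqref{eq:lorentz}, the quadratic form on $\fp\otimes\fm$ given by
\begin{equation}\label{eq:eta}
\sum_iY_i\otimes X_i\longmapsto\sum_{i,j}q(Y_i,Y_j)\,Q(X_i,X_j)-Q\Big(\sum_i[Y_i,X_i],\sum_j[\overline{Y_j},X_j]\Big)
\end{equation}
vanishes on all $Y\otimes X$. By \eqref{eq:cauchy}, there is a $4$-form $\eta$ whose value on each $\alpha$ with $\alpha_{\fm\fm}=0$ is the value of \eqref{eq:eta} on $\alpha_{\fp\fm}$.

Choose a basis $\{Y_i\}$ of $\fq_0$ that is orthonormal for $q$ or for $-q$, and a complement $\fq_1$ of $\fq_0$ in $\fq$. The projection $\fq_1\to\fm$ is injective. So each $\alpha\in\mathcal N_1$ has the form $\alpha_0+\sum_iY_i\wedge X_i$, with $\alpha_0\in\wedge^2\fq_0$ and $X_i\in\fq_1$. As $[\alpha_{\fp\fm}]=0$, we get
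\[
\langle\eta\,\alpha,\alpha\rangle=\pm\sum_iQ\big((X_i)_\fm,(X_i)_\fm\big),
\]
with a sign independent of $\alpha$. If this vanishes, then $\alpha\in\wedge^2\fq_0$ and $[\alpha]=0$. Since the bracket is injective on $\wedge^2\fp_0$, it follows that $\alpha\in z\wedge\fp_0$. Thus $\alpha$ is decomposable, and $\alpha=0$ by \eqref{eq:noflats}. Hence $\eta$ is definite on $\mathcal N_1$.
\end{proof}

Strongly positive curvature always implies $\sec>0$, so Theorem~\ref{thm:C} follows.

\section{Homogeneous spaces}\label{sec:class}

We use the classification of homogeneous spaces with $\sec>0$, due to Berger, Wallach, Aloff--Wallach and B\'erard-Bergery, in the form given by Wilking and Ziller~\cite[Tables A and B, and Corollary]{wz}. Such a space is the quotient of a simply-connected $\G/\HH$, with $\G$ compact and connected, by a finite subgroup $\Delta\subset N(\HH)/\HH$ acting on the right. The possibilities are:
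\begin{itemize}
\item[(i)] a sphere or a complex or quaternionic projective space, where $N(\HH)/\HH$ preserves the standard metric;
\item[(ii)] a Berger space $B^7$ or $B^{13}$, or $\Ca P^2$, with $\Delta$ trivial;
\item[(iii)] an Aloff--Wallach space $W^7_{p,q}$, with $p\geq q\geq1$;
\item[(iv)] a flag manifold $W^6$, $W^{12}$ or $W^{24}$, with $\Delta$ trivial or generated by a transposition in $N(\HH)/\HH\cong S_3$.
\end{itemize}
The three transpositions are conjugate. On $W^{24}$, one of them is the $\mathsf F_4$-equivariant involution $\rho\mapsto-\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first exhibit a homogeneous metric with strongly positive curvature on each space other than $\Ca P^2$ and $W^{24}/\Z_2$. In case (i), the standard metric works by (F3). The Berger spaces are covered by \cite[Thm.~C]{strongpos}. In case (iv), \cite[Thm.~A]{flags} provides such a metric on $W^{24}$. It also shows that every homogeneous metric with $\sec>0$ works on $W^6$, $W^{12}$ and their quotients.

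In case (iii), the subgroup $\SU(3)$ is already transitive, so we may assume that $\G=\SU(3)$ and that $\HH$ is the circle with weights $(p,q,-p-q)$. Two weights are positive and one is negative, so no element of $\G$ conjugates a generator of the Lie algebra of $\HH$ to its negative. Thus $N(\HH)$ centralizes $\HH$, and lies in $\K=\mathsf S(\U(2)\U(1))$. The metrics \eqref{eq:gt} therefore descend to homogeneous metrics on $W^7_{p,q}/\Delta$. They have $\sec>0$ by \cite{aw}, and so have strongly positive curvature by Proposition~\ref{prop:biq}.

On $\Ca P^2$, Theorem~\ref{thm:B} gives metrics with strongly positive curvature and cohomogeneity at most $1$. No such metric is homogeneous, by \cite[Thm.~C]{strongpos}.

On $W^{24}/\Z_2$, Theorem~\ref{thm:B} gives $\Spin(9)$-invariant metrics with strongly positive curvature. At a regular point of $\Ca P^2$, the isotropy group $\Spin(7)$ acts on $E\cong\R\oplus H$, and is transitive on the unit sphere of $H$. Hence $\Spin(9)$ acts on $W^{24}$ with cohomogeneity $2$. It remains to exclude smaller values. A metric of cohomogeneity $1$ with $\sec>0$ would lift to $W^{24}$. This contradicts Verdiani's theorem~\cite{verdiani} that a closed simply-connected even-dimensional manifold with such a metric is diffeomorphic to a rank one symmetric space. A homogeneous metric with $\sec>0$ lifts, by the classification, to an invariant metric on $\mathsf F_4/\Spin(8)$ that is preserved by a transposition. Two of its three parameters then agree, so it submerges onto $\Ca P^2$. By \cite[Thm.~A]{flags}, it does not have strongly positive curvature.
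\end{proof}

\end{document}
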